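\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\pt}{\operatorname{pt}}
\newcommand{\ihom}{\underline{\operatorname{hom}}}
\newcommand{\cMod}{\widehat{\operatorname{Mod}}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
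\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}

\title{Telescopic Ambidexterity via Euler Characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Carmeli, Schlank and Yanovski that the $\infty$-category of $T(n)$-local spectra is $\infty$-semiadditive. The inductive step is a Sylow-type transfer argument. For $m\ge1$, every connected $(m+1)$-finite space receives a map from an $m$-finite space whose fiber has Morava--Euler characteristic prime to $p$. This map is obtained from a base point by iterated fiberwise wreath products. The construction works because a $\pi$-finite loop space has non-zero Euler characteristic, which we deduce from an elementary property of Hopf algebras in characteristic zero. The proof uses neither the Ravenel--Wilson computation nor algebraic $K$-theory. It also does without higher semiadditive integration, cardinalities, and the power operation built from them.
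\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main Results}

Let $G$ be a finite group and let $H\le G$ be a subgroup of index prime to $p$. The permutation module $V=\ZZ_{(p)}[G/H]$ has invertible rank, so the trivial module is a retract of $V\otimes V^{\vee}$. It follows that every $\ZZ_{(p)}[G]$-module is a retract of one induced from $H$. This is how a question about the norm map of $G$ is reduced to the same question for a Sylow subgroup. We shall run this argument with a space in place of $G/H$ and an Euler characteristic in place of the index. The effect is to reduce ambidexterity for $\pi$-finite spaces to ambidexterity for finite groups.

Fix a prime $p$ and a height $n\ge0$. Let $K(n)$ be Morava $K$-theory, and let $T(n)$ be the telescope of a $v_n$-self map of a finite spectrum of type $n$. For finite groups, ambidexterity is the vanishing of the Tate construction.

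\begin{thm}[Greenlees--Hovey--Sadofsky \cite{GS,HSa} for $K(n)$, Kuhn \cite{Kuhn} for $T(n)$]\label{thm:Tate}
Let $\cC$ be $\Sp_{K(n)}$ or $\Sp_{T(n)}$. If a finite group $G$ acts on $X\in\cC$, then the norm $X_{hG}\to X^{hG}$, formed in $\cC$, is an isomorphism.
\end{thm}

A short proof was given by Clausen and Mathew \cite{CM}. The higher version of the theorem replaces $BG$ by the following spaces.

\begin{defn}
For $m\ge0$, a space is \emph{$m$-finite} if its set of components and its homotopy groups are finite, and the latter vanish in degrees above $m$. A space which is $m$-finite for some $m$ is \emph{$\pi$-finite}.
\end{defn}

Hopkins and Lurie \cite{HL} call an $\infty$-category \emph{$m$-semiadditive} if a certain canonical norm identifies colimits with limits over every $m$-finite space, and \emph{$\infty$-semiadditive} if this holds for all $m$ (see \S\ref{subsec:Background}). Theorem \ref{thm:Tate} is the case $m=1$. They proved that $\Sp_{K(n)}$ is $\infty$-semiadditive, by refining the Ravenel--Wilson computation \cite{RW} of the Morava $K$-theory of Eilenberg--MacLane spaces. Our goal is a new proof of the telescopic strengthening, due to Carmeli, Schlank and Yanovski \cite[Theorem 5.3.1]{CSY}.

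\begin{theorem}[\ref{thm:Main}, \ref{cor:Modules}]\label{thm:A}
For every prime $p$ and every $n\ge0$, the $\infty$-category $\Sp_{T(n)}$ is $\infty$-semiadditive. So are $\Sp_{K(n)}$ and the $\infty$-category $\cMod_{E_n}$ of $K(n)$-local modules over Morava $E$-theory.
\end{theorem}

The proof in \cite{CSY} has two substantial parts. The first develops integration over $\pi$-finite spaces, uses it to construct a power operation $\delta$, and computes the effect of $\delta$ on the cardinalities $|A|$. The second shows that $|B^mC_p|$ is non-zero in $\pi_0E_n$, by relating cardinalities to dimensions and then invoking \cite{RW}. Ben-Moshe, Carmeli, Schlank and Yanovski \cite{BCSY} showed that the appeal to \cite{RW} can be traded for higher descent in algebraic $K$-theory, redshift and the chromatic Nullstellensatz, keeping the rest of the proof. Ben-Moshe \cite{BM} gave a further proof for $\Sp_{K(n)}$, by induction on the height through algebraic $K$-theory, and left its extension to $\Sp_{T(n)}$ as a question.

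Here the first part is replaced by the retract argument above together with a count of cyclic words, and the second by a one-paragraph lemma on Hopf algebras. All connected $\pi$-finite spaces are treated alike, with no reduction to $p$-spaces or to Eilenberg--MacLane spaces. The inductive step takes the form of the following analogue of Sylow's theorem, where $\chi$ denotes the Euler characteristic with respect to completed $E_n$-homology (Definition \ref{def:Chi}).

\begin{theorem}[\ref{prop:Sylow}, \ref{thm:Main}]\label{thm:B}
Let $n,m\ge1$ and let $A$ be a connected $(m+1)$-finite space. There is an $m$-finite space $B$ and a map $B\to A$ whose fiber $Y$ has $\chi(Y)$ prime to $p$.
\end{theorem}

\subsection{Background on Higher Semiadditivity}\label{subsec:Background}

Let $\cC$ be a presentable $\infty$-category. For a map of spaces $f\colon B\to A$, the restriction functor
\[
f^*\colon\Fun(A,\cC)\to\Fun(B,\cC)
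\]
has a left adjoint $f_!$ and a right adjoint $f_*$, given by colimits and limits over the fibers of $f$. The following notions are defined in \cite[\S4.1]{HL} for truncated maps, by induction on the truncation level. Isomorphisms are ambidextrous. A map $f$ is \emph{weakly ambidextrous} if its diagonal is ambidextrous, and it then has a canonical natural transformation
\[
\Nm_f\colon f_!\to f_*.
\]
It is \emph{ambidextrous} if, in addition, $\Nm_f$ is an isomorphism. These terms are applied to a space $A$ through the map $A\to\pt$. The $\infty$-category $\cC$ is \emph{$m$-semiadditive} if every $m$-finite space is ambidextrous.

We never need to unwind the construction of the norm. We use only two of its formal properties.
\begin{enumerate}
\item[(N1)] A truncated map is ambidextrous if and only if all of its fibers are \cite[Proposition 4.3.5, Corollary 4.3.6]{HL}.
\item[(N2)] If $f$ and $q$ are composable and weakly ambidextrous, then $qf$ is weakly ambidextrous, and $\Nm_{qf}$ is the composite
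\[
q_!f_!\xrightarrow{\ \Nm_qf_!\ }q_*f_!\xrightarrow{\ q_*\Nm_f\ }q_*f_*
\]
\cite[Remark 4.2.4]{HL}.
\end{enumerate}
Suppose that $\cC$ is $m$-semiadditive. By (N1), every map with $m$-finite fibers is ambidextrous. This applies to the diagonal of an $(m+1)$-finite space, so such a space is weakly ambidextrous.

\subsection{Outline of the Proof}

We argue by induction on $m$, starting from Theorem \ref{thm:Tate}. Let $n\ge1$, suppose that $\Sp_{T(n)}$ is $m$-semiadditive, and let $A$ be a connected $(m+1)$-finite space. For a map $f\colon B\to A$ from an $m$-finite space, (N2) shows that the norm of $A$ is an isomorphism on the essential image of $f_!$. So, by the retract argument, it is enough to prove:
\begin{quotation}
\noindent(1) There is such a map $f$ whose fiber $Y$ has invertible dimension in $\Sp_{T(n)}$.
\end{quotation}
The Nilpotence Theorem allows us to test invertibility in $\pi_0E_n$, where the dimension of $Y$ is the integer $\chi(Y)$. Thus (1) follows from:
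\begin{quotation}
\noindent(2) There is such a map $f$ with $\chi(Y)$ prime to $p$.
\end{quotation}
The base point $\pt\to A$ has fiber $\Omega A$. Whenever $Y$ occurs as a fiber, so does the wreath product $Y\wr C_p$. If $\chi(Y)$ is a non-zero multiple of $p$, then passing to $Y\wr C_p$ lowers its $p$-adic valuation by one. Thus (2) follows from:
\begin{quotation}
\noindent(3) The integer $\chi(\Omega A)$ is non-zero.
\end{quotation}
By the inductive hypothesis, the completed $E_n$-homology of $\Omega A$ is finitely generated. Over a field of characteristic zero containing $\pi_0E_n$, it therefore gives a finite dimensional Hopf superalgebra. This Hopf superalgebra has finite exponent, which forces its odd part to vanish. So $\chi(\Omega A)$ is the dimension of a non-zero vector space.

\subsection{Organization}

Section \ref{sec:Formal} contains the retract argument and the fiberwise wreath product. Section \ref{sec:Euler} defines $\chi$ and studies it on loop spaces and on wreath products. Section \ref{sec:Chromatic} combines these to prove Theorems \ref{thm:A} and \ref{thm:B}.

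Beyond Theorem \ref{thm:Tate}, (N1), (N2) and general category theory, we rely on three cited inputs: the nilpotence and periodicity theorems, the $\mathbb{E}_\infty$-structure on $E_n$, and the fact that dualizable $K(n)$-local $E_n$-modules are perfect. Each is stated where it is used. No result of \cite{CSY}, \cite{BCSY} or \cite{BM} is used.

\subsection{Acknowledgments}

The closest earlier work is \cite{CSY}, and three ideas are taken from it: the induction on $m$ starting from Kuhn's theorem, the passage to $E_n$ through the Nilpotence Theorem, and the use of wreath products to lower a $p$-adic valuation by a Fermat quotient. The cancellation of norms along a retract appears in the proof of \cite[Proposition 4.4.16]{HL} and in \cite[\S2.4]{CSY}, where the retract comes from an invertible cardinality. Obtaining a retract from an invertible dimension is the principle behind the Becker--Gottlieb transfer \cite{BG} (see \cite{CCRY} for general $\infty$-categories), and is familiar in modular representation theory \cite{BC}. The Morava $K$-theory of wreath products was studied in \cite{Hunton,HKR}, and the filtration we use for it is the standard one, as in \cite[Proposition III.1.1]{NS}. The facts in \S\ref{subsec:Finite} are well known; compare \cite[\S2]{BCSY}. Lemma \ref{lem:Hopf} is an easy case of the structure theory of Cartier and Kostant \cite{Kostant}.

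The positivity of $\chi$ on $\pi$-finite spaces is known from the explicit formula of \cite[Corollary 4.8.6]{Ell3}, which lies much deeper. What appears to be new here is the soft proof of (3), and the observation that dimensions alone suffice to carry out the induction.

\subsection{Terminology and Notation}

\begin{enumerate}
\item Invertible morphisms of an $\infty$-category are called \emph{isomorphisms}. Fibers and fiber products of spaces are homotopy invariant ones.
\item We write $\otimes$ and $\one$ for the tensor product and unit of the ambient symmetric monoidal $\infty$-category, and $\wedge$ for the unlocalized smash product of spectra.
\item For a space $Y$, the object $\one[Y]$ is the colimit of the constant $Y$-shaped diagram on $\one$. In a presentably symmetric monoidal $\infty$-category, $Y\mapsto\one[Y]$ is a colimit preserving symmetric monoidal functor.
\item For a dualizable object $V$, its \emph{dimension} $\dim V$ is the composite
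\[
\one\to V\otimes V^\vee\simeq V^\vee\otimes V\to\one
\]
of coevaluation and evaluation. Symmetric monoidal functors preserve dualizability and dimension.
\item For a space $Y$ we put $Y\wr C_p=(Y^p)_{hC_p}$, where $C_p$ permutes the factors cyclically.
\item The $p$-adic valuation on $\ZZ$ is denoted by $\nu_p$.
\end{enumerate}

\section{Local Systems and Dimension}\label{sec:Formal}

This section is formal. We first give a criterion for passing from $m$-semiadditivity to $(m+1)$-semiadditivity, and then construct the maps to which it will be applied. We use two consequences of the long exact sequence of homotopy groups. A space that maps to an $m$-finite space with $m$-finite fibers is $m$-finite. A map from an $m$-finite space to an $(m+1)$-finite space has $m$-finite fibers.

\subsection{Duality \& Retracts}

\begin{lem}\label{lem:Dualizable}
If a space $Y$ is ambidextrous for $\Sp_{T(n)}$, then $\one[Y]\in\Sp_{T(n)}$ is dualizable.
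\end{lem}

\begin{proof}
Naturally in $X\in\Sp_{T(n)}$, we have
\[
\ihom(\one[Y],X)\simeq\lim_YX\simeq\colim_YX,
\]
so the functor $\ihom(\one[Y],-)$ preserves colimits. Hence both the source and the target of the canonical map
\[
\ihom(\one[Y],\one)\otimes X\to\ihom(\one[Y],X)
\]
preserve colimits in $X$. The map is an isomorphism for $X=\one$, and the shifts of $\one$ generate $\Sp_{T(n)}$ under colimits. It is therefore an isomorphism for all $X$, which means that $\one[Y]$ is dualizable.
\end{proof}

\begin{defn}
Let $\cC$ be a presentably symmetric monoidal $\infty$-category. A space $Y$ \emph{has invertible dimension in $\cC$} if $\one[Y]$ is dualizable and $\dim\one[Y]\colon\one\to\one$ is an isomorphism.
\end{defn}

\begin{prop}\label{prop:Criterion}
Let $m\ge0$ and let $\cC$ be an $m$-semiadditive presentably symmetric monoidal $\infty$-category. Suppose that every connected $(m+1)$-finite space receives a map from an $m$-finite space whose fiber has invertible dimension in $\cC$. Then $\cC$ is $(m+1)$-semiadditive.
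\end{prop}

\begin{proof}
Let $A$ be $(m+1)$-finite. Applying (N1) and (N2) to $A\to\pi_0A\to\pt$, we may assume that $A$ is connected. Choose $f\colon B\to A$ as in the statement, with fiber $Y$, and let $q\colon A\to\pt$. The spaces $B$ and $Y$ are $m$-finite, so $qf$ and $f$ are ambidextrous, and $q$ is weakly ambidextrous. By (N2), $\Nm_q$ is an isomorphism at every object of the form $f_!Z$. A retract of an isomorphism is an isomorphism, so it remains to show that every $X\in\Fun(A,\cC)$ is a retract of such an object.

Give $\Fun(A,\cC)$ the pointwise tensor product, and put $V=f_!\one$. Every value of $V$ is isomorphic to $\one[Y]$. Since $\Fun(A,\cC)$ is the limit over $A$ of copies of $\cC$, it follows that $V$ is dualizable \cite[Proposition 4.6.1.11]{HA}. Evaluation at a point of $A$ is symmetric monoidal, so it takes
\[
\dim V\colon\one\to V\otimes V^\vee\to\one
\]
to $\dim\one[Y]$. Thus $\dim V$ is a pointwise isomorphism, hence an isomorphism, and $\one$ is a retract of $V\otimes V^\vee$. Tensoring with $X$ exhibits $X$ as a retract of
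\[
V\otimes V^\vee\otimes X\simeq f_!f^*(V^\vee\otimes X).
\]
The last isomorphism is the projection formula, which holds because $\otimes$ preserves colimits in each variable.
\end{proof}

\subsection{Fiberwise Wreath Products}

\begin{lem}\label{lem:Tower}
Let $m\ge1$ and let $A$ be a connected $(m+1)$-finite space. Put
\[
Y_0=\Omega A,\qquad Y_{k+1}=Y_k\wr C_p.
\]
For every $k\ge0$, there is an $m$-finite space $B_k$ and a map $B_k\to A$ with fiber $Y_k$. In particular, $Y_k$ is $m$-finite.
\end{lem}

\begin{proof}
Take $B_0=\pt$. Given $B_k\to A$, form the following spaces over $A$:
\[
P=\underbrace{B_k\times_A\cdots\times_AB_k}_{p},\qquad B_{k+1}=P_{hC_p}.
\]
Passing to the fiber over a point of $A$ preserves products and colimits of spaces over $A$, so $B_{k+1}\to A$ has fiber $Y_k\wr C_p$. The first projection $P\to B_k$ has fiber $Y_k^{p-1}$, so $P$ is $m$-finite. Finally, $B_{k+1}\to BC_p$ has fiber $P$, and $BC_p$ is $m$-finite because $m\ge1$. Hence $B_{k+1}$ is $m$-finite.
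\end{proof}

\section{Euler Characteristics}\label{sec:Euler}

Throughout this section $n\ge1$. We define an Euler characteristic for modules over Morava $E$-theory, show that it is positive on $\pi$-finite loop spaces, and compute it on wreath products.

\subsection{Finite Modules over Morava $E$-Theory}\label{subsec:Finite}

Let $E=E_n$. By the Goerss--Hopkins--Miller theorem \cite{GH}, this is a $K(n)$-local $\mathbb{E}_\infty$-ring, with
\[
\pi_*E=\cO[u^{\pm1}],\qquad\cO=\ZZ_p[[u_1,\dots,u_{n-1}]],\qquad|u|=2.
\]
Let $\cMod_E$ be the presentably symmetric monoidal $\infty$-category of $K(n)$-local $E$-modules. Since $T(n)$-acyclic spectra are $K(n)$-acyclic, we have a colimit preserving symmetric monoidal functor
\[
\Phi\colon\Sp_{T(n)}\to\cMod_E,\qquad\Phi(X)=L_{K(n)}(E\wedge X).
\]
For a space $Y$ we write $E[Y]=\Phi(\one[Y])$.

Call $M\in\cMod_E$ \emph{finite} if $\pi_0M$ and $\pi_1M$ are finitely generated over $\cO$. The ring $\cO$ is Noetherian, so if two terms of a cofiber sequence are finite, then so is the third.

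\begin{lem}\label{lem:Generation}
Let $\mathcal{P}$ be a class of finite modules that contains $E$, and that contains the third term of a cofiber sequence whenever it contains the other two. Then $\mathcal{P}$ contains all finite modules.
\end{lem}

\begin{proof}
The class $\mathcal{P}$ contains all finite sums of copies of $E$ and $\Sigma E$. For a finite module $M$, we induct on the projective dimension of $\pi_0M\oplus\pi_1M$, which is finite because $\cO$ is regular. If it is zero, then $\pi_0M$ and $\pi_1M$ are free, as $\cO$ is local, and $M$ is such a sum. Otherwise, choose a map from such a sum to $M$ that is surjective on homotopy groups. Its fiber has smaller projective dimension.
\end{proof}

So the finite modules are exactly the perfect ones, and they are closed under $\otimes$. We use the following fact.

\begin{prop}[{\cite[Proposition 10.11]{Mathew}}]\label{prop:Perfect}
An object of $\cMod_E$ is dualizable if and only if it is perfect, that is, finite.
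\end{prop}

Together with Lemma \ref{lem:Dualizable}, this shows that $E[Y]$ is finite whenever $Y$ is ambidextrous for $\Sp_{T(n)}$. In particular, $E[BC_p]$ is finite by Theorem \ref{thm:Tate}.

\begin{defn}\label{def:Chi}
Let $\KK$ be an algebraic closure of the fraction field of $\cO$. For a finite module $M$, let $h(M)$ be the super vector space with even and odd parts
\[
h_0(M)=\KK\otimes_\cO\pi_0M,\qquad h_1(M)=\KK\otimes_\cO\pi_1M,
\]
and put $\chi(M)=\dim_\KK h_0(M)-\dim_\KK h_1(M)$. For a space $Y$ with $E[Y]$ finite, put $\chi(Y)=\chi(E[Y])$.
\end{defn}

\begin{lem}\label{lem:Chi}
The functor $h$, from the homotopy category of finite modules to super vector spaces, is symmetric monoidal. The function $\chi$ is additive on cofiber sequences and multiplicative on tensor products, and
\[
\dim M=\chi(M)\quad\text{in }\pi_0E=\cO.
\]
\end{lem}

\begin{proof}
Since $\KK$ is flat over $\cO$, the functor $h$ takes cofiber sequences to periodic long exact sequences, so $\chi$ is additive. After setting $u=1$, the product on homotopy groups gives a lax symmetric monoidal structure
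\[
h(M)\otimes_\KK h(M')\to h(M\otimes M').
\]
This map is an isomorphism for $M=E$, hence for every finite $M$ by the five lemma and Lemma \ref{lem:Generation}. So $h$ is symmetric monoidal and $\chi$ is multiplicative. Finally, $h$ takes $\dim M$ to the dimension of the super vector space $h(M)$, which is $\chi(M)$, and the map $\cO\to\KK$ is injective.
\end{proof}

\begin{rem}
By additivity and Lemma \ref{lem:Generation}, $\chi(Y)$ is also the Euler characteristic of the $2$-periodic Morava $K$-theory of $Y$. We work over $\KK$ because the next subsection needs characteristic zero.
\end{rem}

\subsection{Loop Spaces}

\begin{lem}\label{lem:Hopf}
Let $H=H_0\oplus H_1$ be a finite dimensional supercommutative Hopf superalgebra over $\KK$, with counit $e$. Suppose that for some $N\ge1$ the composite
\[
H\to H^{\otimes N}\to H
\]
of comultiplication and multiplication is $x\mapsto e(x)1$. Then $H_1=0$.
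\end{lem}

\begin{proof}
For a supercommutative $\KK$-algebra $S$, the superalgebra maps $H\to S$ form a group $\Gamma(S)$ under convolution. By hypothesis, $\gamma^N=1$ for all $\gamma\in\Gamma(S)$. Take $S=\KK[\varepsilon]$, with $\varepsilon$ odd and $\varepsilon^2=0$. An element of the kernel of the homomorphism
\[
\rho\colon\Gamma(\KK[\varepsilon])\to\Gamma(\KK)
\]
has the form $e+\lambda\varepsilon$ for a linear functional $\lambda$ on $H$, and its $N$-th power is $e+N\lambda\varepsilon$. As $\KK$ has characteristic zero, $\lambda=0$. Thus $\rho$ is injective.

Suppose that $H_1\ne0$. It is a finite dimensional module over the commutative algebra $H_0$, and $\KK$ is algebraically closed, so it has a one dimensional quotient. That is, there are an algebra map $\varphi\colon H_0\to\KK$ and a non-zero linear map $\lambda\colon H_1\to\KK$ with $\lambda(ab)=\varphi(a)\lambda(b)$ for $a\in H_0$ and $b\in H_1$. A product of two odd elements squares to zero, so $\varphi$ vanishes on it. Therefore
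\[
a+b\mapsto\varphi(a)\qquad\text{and}\qquad a+b\mapsto\varphi(a)+\lambda(b)\varepsilon
\]
are both superalgebra maps $H\to\KK[\varepsilon]$. They are distinct and have the same image under $\rho$, which is a contradiction.
\end{proof}

\begin{prop}\label{prop:Loop}
Let $A$ be a pointed $\pi$-finite space such that $E[\Omega A]$ is finite. Then $\chi(\Omega A)>0$.
\end{prop}

\begin{proof}
The space $G=\Omega A$ is a group object in the homotopy category of spaces. By Lemma \ref{lem:Chi}, the functor $Y\mapsto h(E[Y])$, defined on spaces with $E[Y]$ finite, takes products to tensor products in a symmetric monoidal way. Hence the linear dual $H$ of $h(E[G])$ is a finite dimensional supercommutative Hopf superalgebra. Its multiplication is induced by the diagonal of $G$, and its comultiplication by the multiplication of $G$. It is non-zero because $\pt$ is a retract of $G$.

Being $\pi$-finite, $G$ has a CW model with finite skeleta and has only finitely many non-zero homotopy groups, all of them finite. So the set $[G,G]$ of homotopy classes of self maps is finite. It is a group under pointwise multiplication, so $\Id_G$ has some finite order $N$ in it. In other words, the $N$-th power map $G\to G^N\to G$ is homotopic to the constant map at the unit. This gives the hypothesis of Lemma \ref{lem:Hopf}. We conclude that $H_1=0$ and $\chi(G)=\dim_\KK H>0$.
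\end{proof}

\subsection{Wreath Products}

Put $c=\chi(BC_p)$ and define
\[
\theta\colon\ZZ\to\ZZ,\qquad\theta(d)=\frac{d^p-d}{p}+cd.
\]
The integer $c$ is equal to $p^n$, but its value plays no role in the proof.

\begin{prop}\label{prop:Wreath}
If $M\in\cMod_E$ is finite, then $DM=(M^{\otimes p})_{hC_p}$ is finite and $\chi(DM)=\theta(\chi(M))$.
\end{prop}

\begin{proof}
The claim holds for $M=E$, since $DE=E[BC_p]$ and $\theta(1)=c$. By Lemma \ref{lem:Generation}, it is enough to show that if it holds for two terms of a cofiber sequence of finite modules
\[
M'\to M\to M'',
\]
then it holds for the third. Put $a=\chi(M')$ and $b=\chi(M'')$, so that $\chi(M)=a+b$.

The $p$-th tensor power of the arrow $M'\to M$ is a $C_p$-equivariant $p$-dimensional cube. Let $F_i$ be the colimit over those vertices that have at most $i$ factors equal to $M$. This gives an equivariant filtration
\[
(M')^{\otimes p}=F_0\to F_1\to\cdots\to F_p=M^{\otimes p}.
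\]
The cofiber $F_i/F_{i-1}$ is the sum, over the $i$-element subsets of the $p$ positions, of the tensor product with $M''$ in those positions and $M'$ in the others. For $0<i<p$, the group $C_p$ permutes these subsets freely. Passing to homotopy orbits, we get a finite filtration of $DM$ with graded pieces
\[
DM',\qquad\bigl((M')^{\otimes(p-i)}\otimes(M'')^{\otimes i}\bigr)^{\oplus\frac1p\binom pi}\quad(0<i<p),\qquad DM''.
\]
The middle pieces are finite. So if two of $DM'$, $DM$ and $DM''$ are finite, then all three are, and Lemma \ref{lem:Chi} gives
\[
\chi(DM)=\chi(DM')+\chi(DM'')+\frac{(a+b)^p-a^p-b^p}{p}.
\]
On the other hand, directly from the definition,
\[
\theta(a+b)=\theta(a)+\theta(b)+\frac{(a+b)^p-a^p-b^p}{p}.
\]
Comparing the two identities proves the claim for the third term.
\end{proof}

\begin{cor}\label{cor:Valuation}
Let $Y$ be a space with $E[Y]$ finite. Then $E[Y\wr C_p]$ is finite. If $\chi(Y)$ is a non-zero multiple of $p$, then
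\[
\nu_p(\chi(Y\wr C_p))=\nu_p(\chi(Y))-1.
\]
\end{cor}

\begin{proof}
The functor $E[-]$ is symmetric monoidal and preserves colimits, so $E[Y\wr C_p]\simeq D(E[Y])$. With $d=\chi(Y)$, Proposition \ref{prop:Wreath} gives
\[
\chi(Y\wr C_p)=\theta(d)=\frac dp\,\bigl(d^{p-1}+pc-1\bigr).
\]
When $p$ divides $d$, the second factor is prime to $p$.
\end{proof}

\section{Applications to Chromatic Homotopy Theory}\label{sec:Chromatic}

We now show that $\chi$ detects invertible dimensions in $\Sp_{T(n)}$, and then carry out the induction.

\subsection{Detecting Invertibility}

Let $n\ge1$, and write $K(0)=H\mathbb{Q}$ and $K(\infty)=H\mathbb{F}_p$. We recall two standard consequences of the nilpotence and periodicity theorems.
\begin{enumerate}
\item[(T1)] The Bousfield class of $T(n)$ does not depend on the choices made, and $T(n)$ can be chosen to be a ring spectrum. It satisfies $K(j)\wedge T(n)=0$ for all $0\le j\le\infty$ with $j\ne n$ \cite{HS,MS}.
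\item[(T2)] A $p$-local ring spectrum $R$ with $K(j)\wedge R=0$ for all $0\le j\le\infty$ is zero. This is \cite[Theorem 3]{HS} applied to $1\in\pi_0R$.
\end{enumerate}

\begin{lem}\label{lem:Invertible}
Let $n\ge1$ and let $Y$ be a space such that $\one[Y]\in\Sp_{T(n)}$ is dualizable. If $\chi(Y)$ is prime to $p$, then $Y$ has invertible dimension in $\Sp_{T(n)}$.
\end{lem}

\begin{proof}
Let $C$ be the cofiber of $\dim\one[Y]\colon\one\to\one$. By Lemma \ref{lem:Chi}, the functor $\Phi$ takes this map to multiplication by $\chi(Y)$, which is a unit of $\cO$. So $\Phi(C)=0$. As $C$ is dualizable, the $T(n)$-local ring spectrum $R=\ihom(C,C)$ is isomorphic to $C\otimes C^\vee$. Hence $\Phi(R)=0$, that is, $K(n)\wedge E\wedge R=0$. Since $K(n)_*E\ne0$, the K\"unneth isomorphism gives $K(n)\wedge R=0$.

By (T1), the ring spectrum $T(n)\wedge R$ is now $K(j)$-acyclic for all $0\le j\le\infty$, so it vanishes by (T2). As $R$ is $T(n)$-local, we get $R=0$, and therefore $C=0$.
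\end{proof}

\subsection{Higher Semiadditivity of $T(n)$-Local Spectra}

\begin{prop}\label{prop:Sylow}
Let $n\ge0$ and $m\ge1$, and suppose that $\Sp_{T(n)}$ is $m$-semiadditive. Every connected $(m+1)$-finite space $A$ receives a map from an $m$-finite space whose fiber $Y$ has invertible dimension in $\Sp_{T(n)}$. For $n\ge1$, the map can be chosen with $\chi(Y)$ prime to $p$.
\end{prop}

\begin{proof}
For $n=0$, the $\infty$-category $\Sp_{T(0)}$ is that of rational spectra, and we take the map $\pt\to A$. Its fiber $\Omega A$ has the rational homology of the finite set $\pi_1A$. Its dimension is the order of $\pi_1A$, which is invertible in $\mathbb{Q}$.

Let $n\ge1$, and consider the maps $B_k\to A$ of Lemma \ref{lem:Tower}. Their fibers $Y_k$ are $m$-finite, hence ambidextrous. So $\one[Y_k]$ is dualizable by Lemma \ref{lem:Dualizable}, and $E[Y_k]$ is finite by Proposition \ref{prop:Perfect}. By Proposition \ref{prop:Loop}, the integer $\chi(Y_0)=\chi(\Omega A)$ is non-zero. Let $r$ be its $p$-adic valuation. Applying Corollary \ref{cor:Valuation} $r$ times shows that $\chi(Y_r)$ is prime to $p$. By Lemma \ref{lem:Invertible}, the map $B_r\to A$ has the required properties.
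\end{proof}

\begin{thm}\label{thm:Main}
For every $n\ge0$, the $\infty$-category $\Sp_{T(n)}$ is $\infty$-semiadditive. In particular, the conclusion of Proposition \ref{prop:Sylow} holds for all $m\ge1$.
\end{thm}

\begin{proof}
It is $1$-semiadditive by Theorem \ref{thm:Tate}. If it is $m$-semiadditive for some $m\ge1$, then it is $(m+1)$-semiadditive by Propositions \ref{prop:Sylow} and \ref{prop:Criterion}.
\end{proof}

\begin{cor}\label{cor:Modules}
For every $n\ge0$, the $\infty$-categories $\Sp_{K(n)}$ and $\cMod_{E_n}$ are $\infty$-semiadditive.
\end{cor}

\begin{proof}
Let $\cD$ be one of the two. It is $1$-semiadditive by Theorem \ref{thm:Tate}, since the orbits, fixed points and norm of a finite group action in $\cMod_{E_n}$ are computed on underlying $K(n)$-local spectra. There is a colimit preserving symmetric monoidal functor $\Sp_{T(n)}\to\cD$, so a space with invertible dimension in $\Sp_{T(n)}$ has invertible dimension in $\cD$. Hence the maps provided by Theorem \ref{thm:Main} allow us to apply Proposition \ref{prop:Criterion} to $\cD$ for $m=1,2,\dots$ in turn.
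\end{proof}

\begin{example}
Let $p=2$ and $A=B^2C_2$. The first wreath product is the fiber sequence
\[
BD_8\to B(C_2\times C_2)\to B^2C_2,
\]
where $D_8=C_2\wr C_2$ is the dihedral group of order $8$. At height $1$ we have $\chi(Y_0)=2$ and $\chi(Y_1)=5$, the number of conjugacy classes of $D_8$, so one step is enough. At height $2$ the successive Euler characteristics are $4$, $22$ and $319$, so two steps are used.
\end{example}

\begin{rem}
Theorem \ref{thm:B} fails for $m=0$: the fiber of any map from a finite set to $BC_p$ is a finite set of order divisible by $p$. This is why the induction has to start from Theorem \ref{thm:Tate}.
\end{rem}

\phantomsection\addcontentsline{toc}{section}{\refname}
\end{document}
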